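# Completeness and Undecidability in Modal Interface Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Thomsen's Modal Transition Systems (MTS) and Lüttgen and Vogler's Modal Interface Automata (MIA) verify an assembly of components by composing their interfaces and checking refinement. This test is sound. However, it rejects some correct assemblies, even with a single component, and a complete theory for nondeterministic interfaces has been missing.

This article shows that the existence of such a theory depends on one assumption. If components are *closed*, i.e., have only the actions of their interfaces, then correctness of a two-component assembly is undecidable. This holds for a fixed four-state MTS as the system specification, and for two fixed three-state MIAs as the component interfaces. If components are *open*, i.e., may have further private actions, then the usual test is exact for all MTSs and MIAs. Consequently, modal refinement and MIA-refinement are the coarsest precongruences contained in implementation inclusion. Correctness of open assemblies remains decidable for interfaces with liveness requirements and the expressive power of the modal $\mu$-calculus.

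## 1. Introduction

An interface theory is meant to answer the following question before any component is built. Given interfaces $s_1,\dots,s_n$ and a system specification $u$, does every system assembled from implementations of the $s_k$ satisfy $u$? We call this the *assembly problem*. Theories based on *Modal Transition Systems* (MTS) [LT88] approach it by composing the $s_k$ and checking that the result refines $u$. One such theory is *Modal Interface Automata* (MIA) [LV13], which combines MTS with the inputs, outputs and optimistic composition of Interface Automata [dH01] and supports conjunction. Its precongruence theorem, like those of related theories (cf. [FL20] for a survey), says that this test is sound.

The test is not complete. For $n=1$ the assembly problem is inclusion of implementation sets, known as *thorough refinement*. It is strictly coarser than modal refinement [LNW07] and is EXPTIME-complete [BKLS12]. Parallel composition is incomplete as well [BKLS09]. Larsen, Nyman and Wąsowski asked for a refinement that is sound and complete for its implementations and does not discard valuable ones [LNW07], a problem that Basile still reports as open [Bas23]. The positive results known to us restrict the specifications, e.g., to deterministic [BKLS09, RBB+11] or coherent ones [BBFG24]. For MIA, thoroughness, complexity and the addition of temporal logic are the theoretical and algorithmic questions raised in [LV13]. For $n\geq 2$ and nondeterministic specifications, we know of no earlier result on the decidability of the assembly problem.

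All these questions usually come with the assumption that an implementation has exactly the actions of its interface. We call such a component *closed*. An *open* component may have further private actions, such as a clock tick or a maintenance signal, and must keep to its interface when they occur. This is formalized by alphabet extension, which is already a standard operation on interfaces [RBB+11, BFLV16]. We prove the following.

1. **For closed components there is no complete theory.** The assembly problem is $\Pi^0_1$-complete for $n=2$, both for MTS and for MIA (Thms. 2.6 and 3.9). Hence no effective proof system, composition operator or quotient captures it.

2. **For open components the existing theories are complete.** An assembly is correct if and only if the composed interfaces refine $u$ (Thms. 2.4 and 3.3). For each fixed architecture this is decidable in polynomial time. The case $n=1$ answers the question of [LNW07] without restricting specifications or discarding any implementation. It also yields full abstraction with respect to ordinary thorough refinement (Cors. 2.5 and 3.8).

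3. **Openness also handles liveness.** For interfaces as expressive as the modal $\mu$-calculus, correctness of an open assembly is characterized by a finite game and is decidable (Thm. 4.3).

Our undecidability proofs are in the tradition of team games and distributed synthesis [PR79, PR90]. The idea of showing neighbouring lines of a tiling to two players is taken from Berwanger and van den Bogaard [BB18]. Their games do not fit into MTS directly, since an MTS has no disjunctive must-transitions and its violations have finite depth; the game of Sec. 2.3 is designed around these limits. That spare actions can make a syntactic method complete is familiar from equational axiomatizations [Gro90]. The game of Sec. 4 is a variant of fair simulation [HKR02] for the automata of [JW95].

## 2. Assemblies of Modal Transition Systems

We begin with MTS, where both results appear in their simplest form. All alphabets and state sets in this article are finite.

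### 2.1. Closed and Open Components

**Definition 2.1 (Modal Transition System [LT88]).** An *MTS* is a tuple $S=(S,A,\longrightarrow,\dashrightarrow)$ with must- and may-transitions ${\longrightarrow}\subseteq{\dashrightarrow}\subseteq S\times A\times S$. It is an *implementation* if the two relations coincide. For MTSs $S,U$ over the same alphabet, $\mathcal R\subseteq S\times U$ is a *modal refinement relation* if for all $(s,u)\in\mathcal R$:

- **(i)** $u\xrightarrow{a}u'$ implies $s\xrightarrow{a}s'$ for some $s'$ with $(s',u')\in\mathcal R$;
- **(ii)** $s\overset{a}{\dashrightarrow}s'$ implies $u\overset{a}{\dashrightarrow}u'$ for some $u'$ with $(s',u')\in\mathcal R$.

We write $s\le u$ if some such relation contains $(s,u)$.

The relation $\le$ is a preorder and the largest modal refinement relation. Between implementations it is bisimilarity. An implementation *of* $s$ is a state $c\le s$ of an implementation. We say that $s$ *thoroughly refines* $u$ if every implementation of $s$ is one of $u$.

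**Definition 2.2 (Network).** A *network* $N$ over alphabets $A_1,\dots,A_n,A$ is a set of rules $(a_1,\dots,a_n;a)$ with $a\in A$ and $a_k\in A_k\cup\{-\}$. Component $k$ *participates* in the rule if $a_k\neq -$, and each rule has a participant.

The MTS $N[S_1,\dots,S_n]$ has states $N[\vec s]$ for $\vec s\in S_1\times\dots\times S_n$. It has an $a$-must-transition ($a$-may-transition) from $N[\vec s]$ to $N[\vec s\,']$ if, for some rule $(a_1,\dots,a_n;a)$, each participant $k$ has an $a_k$-must-transition ($a_k$-may-transition) from $s_k$ to $s_k'$, and $s'_k=s_k$ for all other $k$.

Networks cover CSP- and CCS-style composition, renaming and restriction. The *synchronous product* $\parallel$ has the rules $(a,a;a)$. Networks map implementations to implementations. They are monotone for $\le$, as is seen by relating tuples componentwise.

For a set $X$ of fresh actions, let $S^X$ be $S$ with an $x$-may-loop added to every state for every $x\in X$. We write $s^X$ for $s$ as a state of $S^X$. Clearly, $s\le u$ implies $s^X\le u^X$. If component $k$ has fresh actions $X_k$, we extend $N$ by rules that let $k$ perform these on its own. For pairwise disjoint $X_k$ with union $X$ we then have
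$$N[S_1^{X_1},\dots,S_n^{X_n}]=N[S_1,\dots,S_n]^X .$$

**Definition 2.3 (Correctness).** An *assembly* $(N;\vec s;u)$ is

- *closed-correct* if $N[\vec c]\le u$ for all implementations $c_k$ of $s_k$;
- *open-correct* if $N[\vec c]\le u^X$ for all pairwise disjoint sets $X_k$ of fresh actions with union $X$ and all implementations $c_k$ of $s_k^{X_k}$.

We call the implementations of the $s^X$ the *open implementations* of $s$. Those with $X=\emptyset$ are exactly the ordinary ones.

### 2.2. Open Assemblies on MTS

**Theorem 2.4 (Completeness for MTS).** *An assembly $(N;\vec s;u)$ is open-correct if and only if $N[\vec s]\le u$.*

*Proof.* "$\Longleftarrow$": By monotonicity, $N[\vec c]\le N[\vec s]^X\le u^X$.

"$\Longrightarrow$": Let $X_k=\{x_k\}$. Define an implementation $C_k$ with states $S_k\times\{0,1\}$, whose second entry we call the *mode*, by
$$(s,0)\xrightarrow{a}(s',0)\ \text{ if } s\xrightarrow{a}s',\qquad (s,1)\xrightarrow{a}(s',0)\ \text{ if } s\overset{a}{\dashrightarrow}s',\qquad (s,0)\xrightarrow{x_k}(s,1).$$
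The projection to $S_k$ shows $(s,b)\le s^{X_k}$. Write $\langle\vec t\,\rangle$ for $N[(t_1,0),\dots,(t_n,0)]$. By assumption,
$$\mathcal R=\{(N[\vec t\,],v)\mid \langle\vec t\,\rangle\le v^X\}$$
contains $(N[\vec s],u)$. We check Def. 2.1 for $(N[\vec t\,],v)\in\mathcal R$.

**(i)** Let $v\xrightarrow{a}v'$. The matching transition of $\langle\vec t\,\rangle$ is built from mode-0 transitions. It therefore leads to some $\langle\vec t\,'\rangle\le v'^X$ with $N[\vec t\,]\xrightarrow{a}N[\vec t\,']$.

**(ii)** Let $N[\vec t\,]\overset{a}{\dashrightarrow}N[\vec t\,']$ by some rule. Starting from $\langle\vec t\,\rangle$, let each participant $k$ perform $x_k$. Since $v^X$ can answer only with loops, the state reached still refines $v^X$. It has an $a$-transition to $\langle\vec t\,'\rangle$, so $v\overset{a}{\dashrightarrow}v'$ for some $v'$ with $\langle\vec t\,'\rangle\le v'^X$. ∎

**Corollary 2.5 (Full Abstraction for MTS).**

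- **(a)** *$s\le u$ if and only if $s^X$ thoroughly refines $u^X$ for all $X$. One singleton $X$ suffices.*
- **(b)** *Modal refinement is the coarsest relation that is contained in thorough refinement and preserved by networks.*

*Proof.* Part (a) is the case $n=1$ with rules $(a;a)$. For (b), note that $S^{\{x\}}$ is the interleaving of $S$ with a one-state MTS having an $x$-may-loop. Any relation as in (b) is thus contained in $\le$ by (a), and $\le$ is such a relation. ∎

As an illustration, let $s$ allow $a$ and then allow $b$. Let $u$ have two $a$-may-transitions, one to a state that requires $b$ and one to a state that forbids $b$. Then $s$ thoroughly refines $u$, but $s\not\le u$. An open implementation that performs $a$ and offers $b$ only after a subsequent tick satisfies $s$ and violates $u$.

### 2.3. Closed Assemblies on MTS

Thorough refinement of a fixed MTS is decidable in polynomial time [BKLS12]. A second component changes this completely.

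**Theorem 2.6 (Undecidability for MTS).** *There is a four-state MTS over six actions with a state $u$ such that it is $\Pi^0_1$-complete whether, given $s_1$ and $s_2$, the assembly $(\parallel;s_1,s_2;u)$ is closed-correct.*

Membership in $\Pi^0_1$ follows by enumerating implementations. For hardness we pass from Turing machines to tilings, then to a game, and finally to MTS. The game will be reused for MIA.

**Definition 2.7 (Tile System).** A *tile system* consists of a finite set $\Gamma$ of tiles, initial tiles $\Gamma_0\subseteq\Gamma$, distinct *walls* $L,R\in\Gamma_0$, relations $\downarrow$ and $\lhd$ on $\Gamma$, and a colouring $\chi:\Gamma\to\mathbb Z_3$ such that:

- **(T1)** $\gamma\downarrow\delta$ implies $\chi(\delta)=\chi(\gamma)$, and $\gamma\lhd\delta$ implies $\chi(\delta)=\chi(\gamma)+1$;
- **(T2)** if $\gamma$ or $\delta$ is a wall, then $\gamma\downarrow\delta$ if and only if $\gamma=\delta$.

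A *column* of height $h\geq1$ is a word $z_1\dots z_h$ with $z_1\in\Gamma_0$ and $z_k\downarrow z_{k+1}$ for $k<h$. We extend $\lhd$ letterwise to columns of equal height. A *corridor* of height $h$ is a sequence of columns $L^h=z^0\lhd z^1\lhd\dots\lhd z^m=R^h$.

**Lemma 2.8.** *It is $\Pi^0_1$-hard whether a tile system has corridors of all heights.*

*Proof.* Take a deterministic Turing machine that starts on the first cell of a blank, right-infinite tape and never falls off its left end. Besides the walls, the initial tiles are $H$ and $B$, with $L\lhd H\lhd B\lhd B\lhd R$. They represent the first cell with the head and a blank cell.

Every other tile describes one cell during one step. It records the content before and after the step, including the machine's state if the head is present. For each of the two borders it records whether the head crosses it, and if so in which direction and state. We admit three kinds of such tiles: nothing happens in a cell without the head; the head enters through one border; or the head leaves as the machine's table prescribes. Relation $\downarrow$ matches contents, and $\lhd$ matches borders of these tiles, where walls admit no crossing and are not adjacent to each other.

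By induction on the rows, a corridor of height $h+1$ is a record of the first $h$ steps on a sufficiently long tape segment. So corridors of all heights exist if and only if the machine does not halt.

To obtain (T1), give the walls colour 0, take three coloured copies of every other tile, and drop the pairs violating (T1). Padding with blank cells makes the width of a corridor fit the colouring. ∎

In the game, two players are each shown a path of a graph and answer every vertex with one bit, without seeing the other path.

**Definition 2.9 (Corridor Game).** The graph $G$ of a tile system has as vertices $V$ a root $v_0$, sinks $\bot_0,\bot_1$, and all triples $(\gamma,\mu,\varphi)$ of a tile $\gamma$, a *mark* $\mu\in\{\ell,r\}$ and a *flag* $\varphi\in\{0,1\}$. Its edges lead

- from $v_0$ to all triples with an initial tile;
- from $(\gamma,\mu,\varphi)$ to all triples $(\delta,\mu',\varphi')$ with $\gamma\downarrow\delta$, and to $\bot_\varphi$;
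- from each sink to itself.

Let $\leadsto$ be the least relation such that $\gamma\lhd\delta$ implies
$$(\delta,\ell)\leadsto(\gamma,\ell),\qquad(\gamma,r)\leadsto(\delta,r),\qquad\text{and, if }\gamma=L,\quad(\gamma,\ell)\leadsto(\delta,r).$$
A tuple $(v,b,w,b')$ with $v,w\in V$ and bits $b,b'$ is *safe* if it or its mirror image $(w,b',v,b)$ satisfies one of these conditions:

- **(Free)** $v=w=v_0$, or $v=\bot_0$ and $w=\bot_1$.
- **(Routine)** $v=(\gamma,\ell,0)$, $w=(\delta,\ell,0)$, $\gamma\lhd\delta$ and $b=b'=0$.
- **(Challenge)** $v=(\gamma,\mu,\varphi)$, $w=(\delta,\mu',1-\varphi)$, $(\gamma,\mu)\leadsto(\delta,\mu')$ and $b=1$; moreover, $b'=0$ or $(\delta,\mu')=(R,r)$. Here $v$ is the *source* and $w$ the *target*.

A *strategy* maps the finite paths from $v_0$ to bits. A *safe play* for strategies $(f,g)$ is a pair of equally long paths $v_0v_1\dots$ and $w_0w_1\dots$ from the root such that $(v_k,f(v_0\dots v_k),w_k,g(w_0\dots w_k))$ is safe for all $k$. Its length is the number of edges of either path.

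The players try to stop all plays. They can stop routine steps only by answering 1, and a challenge tests whether their answers propagate along $\leadsto$. A player cannot tell from its own flag whether it is being challenged.

By (T1), $\leadsto$ is asymmetric. Hence the safe bits for given $v,w$ form a product
$$B_1(v,w)\times B_2(v,w),$$
where we take both factors empty if there are no safe bits. This product form is what will allow an encoding into MTS.

**Lemma 2.10 (Game).**

- **(i)** *If there is no corridor of height $h$, then there is a strategy $f$, equal to 1 on only finitely many paths, such that $(f,f)$ has no safe play of length $h$.*
- **(ii)** *If there are corridors of all heights, then every pair of strategies has an infinite safe play.*

*Proof.* **(i)** Call a column *reachable* if it is obtained from $L^h$ by zero or more $\lhd$-steps between columns. By assumption and (T2), no reachable column ends in $R$. Let $f$ be 1 exactly on those paths of length $h$ that end in a triple and either have last mark $\ell$ or spell a reachable column.

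Assume a safe play of length $h$. Position $h$ is not routine, since mark $\ell$ is answered with 1 there. Consider the first position $k\geq1$ that is not routine. It is not free, because the root has no edge to a sink, and after a routine position both paths can only enter $\bot_0$. So it is a challenge. Its source is answered with 1, whence $k=h$.

Let $y$ and $z$ be the columns spelled on the source and target side. If the target has mark $\ell$, it is answered with 1 and the challenge is not safe. So it has mark $r$, and $y_h\lhd z_h$. At the earlier positions, the tiles are $\lhd$-related in one order or the other. As colours are constant along columns, (T1) gives $y\lhd z$.

Now $y$ is reachable: either the source has mark $r$ and is answered with 1, or $y_h=L$ and $y=L^h$ by (T2). Thus $z$ is reachable, the target is answered with 1, and $z_h\neq R$. The challenge is not safe, a contradiction.

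**(ii)** By König's Lemma it suffices to find, for given $(f,g)$ and $h$, a safe play of length at least $h$. Take a corridor $z^0\lhd\dots\lhd z^m$ of height $h$. Assign the columns with even index to $f$ and the others to $g$. For $1\le k\le h$, let $\beta(j,k,\mu,\varphi)$ be the answer of the strategy owning $z^j$ to the path
$$v_0\,(z^j_1,\ell,0)\dots(z^j_{k-1},\ell,0)\,(z^j_k,\mu,\varphi).$$
If $\beta(j,k,\ell,0)=0$ for all $j$ and $k$, then $z^0$ and $z^1$ give a safe play of $h$ routine steps.

Otherwise, let $k$ be least such that $\beta(j,k,\ell,0)=1$ for some $j$, and fix such a $j$. Consider the sequence of indices and marks
$$(j,\ell),\,(j-1,\ell),\,\dots,\,(0,\ell),\,(1,r),\,\dots,\,(m,r),$$
and give its entries the flags $0,1,0,\dots$ in turn. Consecutive entries belong to different strategies, have different flags, and have $\leadsto$-related marked $k$-th tiles. The first entry has $\beta$-value 1 at height $k$.

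Take the first later entry that has $\beta$-value 0 or is the last entry. Its predecessor has value 1. The two corresponding paths form a play that is routine at positions $1,\dots,k-1$, by minimality of $k$, and is a safe challenge at position $k$. As the flags differ, it continues safely forever in the two sinks. ∎

We now turn strategies into implementations.

*Proof of Thm. 2.6.* The actions are $\mathsf{step},\mathsf{test}_1,\mathsf{test}_2,\mathsf{inc},\mathsf d_0,\mathsf d_1$. The fixed MTS has states $u,\top,e,e'$ and, for $i=1,2$, the transitions
$$u\xrightarrow{\mathsf{step}}u,\qquad u\overset{\mathsf{step}}{\dashrightarrow}\top,\qquad u\xrightarrow{\mathsf{test}_i}e,\qquad u\overset{\mathsf{test}_i}{\dashrightarrow}e'.$$
In addition, there are may-loops for all actions at $\top$, for $\mathsf{inc}$ at $e$, and for $\mathsf{inc}$ and $\mathsf d_0$ at $e'$. Here and below, must-transitions include their may-transitions.

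Given a tile system, identify $V$ with $\{1,\dots,|V|\}$. For $D_0,D_1\subseteq V$, let $K(D_0,D_1)$ be state 0 of the implementation $0\xrightarrow{\mathsf{inc}}1\xrightarrow{\mathsf{inc}}\dots\xrightarrow{\mathsf{inc}}|V|$ in which each state in $D_b$ also has a $\mathsf d_b$-transition to a deadlock. Abbreviate $K(\{w\},\{w\})$ by $K_w$. Then
$$K(D_0,D_1)\parallel K_w\le e\iff w\notin D_0\cup D_1,\qquad K(D_0,D_1)\parallel K_w\le e'\iff w\notin D_1.\tag{1}$$

The MTS $S_1$ has a state for each $v\in V$, with a $\mathsf{step}$-must-transition along each edge of $G$. With $Z_b(v)=\{w\mid b\notin B_1(v,w)\}$, it also has
$$v\xrightarrow{\mathsf{test}_1}K(Z_0(v),\emptyset),\qquad v\overset{\mathsf{test}_1}{\dashrightarrow}K(\emptyset,Z_1(v)),\qquad v\xrightarrow{\mathsf{test}_2}K_v .$$
The MTS $S_2$ is defined in the same way, with the two tests exchanged and with $\{w\mid b\notin B_2(w,v)\}$ in place of $Z_b(v)$. Both $s_1$ and $s_2$ are the root.

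Each $v$ has a partner $w$ without safe bits. So $Z_0(v)\neq\emptyset$, and the two $\mathsf{test}_1$-targets of $v$ are not bisimilar. Say that an implementation of $v$ in $S_1$ *shows* 1 if it has a $\mathsf{test}_1$-successor bisimilar to $K(\emptyset,Z_1(v))$, and that it shows 0 otherwise. The definition for $S_2$ is symmetric.

*Claim.* Let $c_1\le v$ and $c_2\le w$ show $b$ and $b'$. Then $(c_1\parallel c_2,u)$ satisfies Def. 2.1 for $\mathsf{test}_1$ and $\mathsf{test}_2$, with $\mathcal R={\le}$, if and only if $(v,b,w,b')$ is safe.

By symmetry and the product form, it suffices to show that the conditions for $\mathsf{test}_1$ hold if and only if $b\in B_1(v,w)$. We use (1).

- Let $b=0$. Up to bisimilarity, the only $\mathsf{test}_1$-successor of $c_1\parallel c_2$ is $K(Z_0(v),\emptyset)\parallel K_w$. It refines $e'$, so Cond. (ii) holds. It refines $e$, as Cond. (i) demands, exactly if $0\in B_1(v,w)$.
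- Let $b=1$. There is the additional successor $K(\emptyset,Z_1(v))\parallel K_w$. If $1\in B_1(v,w)$, it refines $e$ and both conditions hold. Otherwise it refines neither $e$ nor $e'$, and Cond. (ii) fails.

This proves the claim.

Suppose there are corridors of all heights, and let $c_i$ implement $s_i$. Using the $\mathsf{step}$-must-transitions, choose for every path $\xi$ from the root a state $c_i(\xi)$ implementing its last vertex, such that $c_i(v_0)=c_i$ and $c_i(\xi)\xrightarrow{\mathsf{step}}c_i(\xi v)$. The bits shown by these states define two strategies, which have an infinite safe play by Lemma 2.10(ii).

Add to $\le$ the pairs $(c_1(\xi)\parallel c_2(\xi'),u)$ for all finite prefixes $(\xi,\xi')$ of this play. The result is a modal refinement relation. The $\mathsf{step}$-loop of $u$ is matched by the next step of the play, every $\mathsf{step}$-transition of the product is matched by moving to $\top$, and the tests are covered by the claim. No other action is enabled. Hence $c_1\parallel c_2\le u$.

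Now suppose there is no corridor of height $h$, and take $f$ from Lemma 2.10(i). Build $c_i$ by unfolding the $\mathsf{step}$-transitions of $S_i$ to depth $h$. Include all must-transitions, and include the optional test at path $\xi$ exactly if $f(\xi)=1$. Beyond depth $h$, use the must-transitions of $S_i$. Then $c_i$ implements $s_i$. If $c_1\parallel c_2\le u$, then matching the $\mathsf{step}$-loop of $u$ for $h$ steps yields, by the claim, a safe play of length $h$. This is impossible.

Thus the assembly is closed-correct if and only if there are corridors of all heights, and Lemma 2.8 applies. ∎

Call a set of implementations a *best composition* of $s_1$ and $s_2$ if it contains all products $c_1\parallel c_2$ of their implementations and is included in the implementation set of every MTS-state that does so.

**Corollary 2.11 (No Complete Closed Theory).**

- **(a)** *No sound and recursively enumerable proof system derives all closed-correct assemblies.*
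- **(b)** *Best compositions are not computable in any formalism for which inclusion in the implementation set of an MTS is semi-decidable. This includes MTS, disjunctive MTS and the modal $\mu$-calculus.*
- **(c)** *No algorithm computes from $s_2$ and $u$ a $\mu$-calculus formula for the exact quotient $\{c_1\mid c_1\parallel c_2\le u\text{ for all implementations }c_2\text{ of }s_2\}$.*

*Proof.* The implementations of an MTS are definable in the $\mu$-calculus [BDF+13], where implication is decidable [JW95]. Each of the three would therefore make closed correctness semi-decidable, contradicting Thm. 2.6. ∎

## 3. Assemblies of Modal Interface Automata

MIA adds disjunctive must-transitions, internal steps and the pruning of communication errors. We show that none of these loses information about open components.

### 3.1. Closed and Open Components on MIA

**Definition 3.1 (Modal Interface Automaton [LV13]).** A *MIA* $P$ has disjoint inputs $I$ and outputs $O$. It has must-transitions $p\xrightarrow{a}P'$ with $a\in I\cup O$ and $\emptyset\ne P'\subseteq P$, and may-transitions $p\overset{\alpha}{\dashrightarrow}p'$ with $\alpha\in I\cup O\cup\{\tau\}$. Each target of an $a$-must-transition is the target of an $a$-may-transition from the same state. For each $i\in I$, a state has at most one $i$-must-transition, and all its $i$-may-transitions underlie one.

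For MIAs with equal inputs and outputs, $\sqsubseteq$ is the largest relation such that $p\sqsubseteq q$ implies:

- **(i)** if $q\xrightarrow{a}Q'$, then $p\xrightarrow{a}P'$ for some $P'$ each of whose elements refines an element of $Q'$;
- **(ii)** if $p\overset{\alpha}{\dashrightarrow}p'$ with $\alpha\in O\cup\{\tau\}$, then $p'\sqsubseteq q'$ for some $q'$ reached from $q$ by zero or more $\tau$-may-transitions followed, if $\alpha\neq\tau$, by an $\alpha$-may-transition.

**Definition 3.2 (Parallel Composition [LV13]).** MIAs $P_1,P_2$ are *composable* if each common action is an input of one and an output of the other. The product $P_1\otimes P_2$ keeps the other actions and interleaves their must- and may-transitions, as well as the $\tau$-transitions. Two may-transitions for a common action synchronize to a $\tau$-may-transition.

A pair is an *error state* if one side has a may-transition for a common output for which the other side has no must-transition. Let $E$ be the set of pairs that reach an error state by output- and $\tau$-may-transitions. The composition $P_1\mid P_2$ is obtained by deleting $E$, all transitions with their source or a target in $E$, and the may-transitions underlying deleted must-transitions. State $p_1\mid p_2$ is *defined* if $(p_1,p_2)\notin E$.

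The relation $\sqsubseteq$ is a preorder. We use [LV13, Thm. 4.14]: if $p_1\sqsubseteq q_1$ and $q_1\mid p_2$ is defined, then $p_1\mid p_2$ is defined and refines it. The same holds in the second argument by symmetry.

A MIA is an *implementation* if all its must-targets are singletons and each visible may-transition underlies a must-transition. It may have $\tau$-transitions, since composition creates them. For fresh actions $X$, the MIA $P^X$ has the additional inputs $X$, each with a must-loop at every state. Equivalently, $P^X$ is the composition of $P$ with a one-state MIA accepting $X$. Such loops affect neither error states nor $E$, so
$$P_1^{X_1}\mid P_2^{X_2}=(P_1\mid P_2)^{X_1\cup X_2}\qquad\text{for disjoint }X_1,X_2 .$$

A *network* $N$ is now any bracketing of $P_1\mid\dots\mid P_n$ whose compositions are composable. Closed and open correctness are as in Def. 2.3, with $\sqsubseteq$ for $\le$ and the added demand that $N[\vec c]$ be defined.

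### 3.2. Open Assemblies on MIA

**Theorem 3.3 (Completeness for MIA).** *An assembly $(N;\vec p;q)$ is open-correct if and only if $N[\vec p]$ is defined and $N[\vec p]\sqsubseteq q$.*

Two modes per state no longer suffice, since disjunctive transitions can be resolved in many ways. We use implementations that run through all resolutions, and show that this property survives pruning.

**Definition 3.4 (Covering).** Let $P$ be a MIA, and let $C$ be an implementation with inputs $I\cup X$ and outputs $O$. A surjection $\pi:C\to P$ is a *covering* if its fibres $\pi^{-1}(p)$ satisfy the following.

- **(C1)** Each state has an $x$-transition within its fibre for each $x\in X$. Each fibre is strongly connected by $X$-transitions, and also by $\tau$-transitions.
- **(C2)** If $c\overset{\alpha}{\dashrightarrow}c'$ with $\alpha\in O\cup\{\tau\}$, then $\pi c\overset{\alpha}{\dashrightarrow}\pi c'$, or $\alpha=\tau$ and $\pi c=\pi c'$.
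- **(C3)** If $p\overset{\alpha}{\dashrightarrow}p'$, then $c\overset{\alpha}{\dashrightarrow}c'$ for some $c\in\pi^{-1}(p)$ and $c'\in\pi^{-1}(p')$.
- **(C4)** For $a\in I\cup O$ and $Z\subseteq P$: state $p$ has an $a$-must-transition to a subset of $Z$ if and only if every $c\in\pi^{-1}(p)$ has an $a$-transition into $\pi^{-1}(Z)$.

**Lemma 3.5 (Existence).** *Every MIA has a covering with $X=\{x\}$.*

*Proof.* A *resolution* of $p$ is a set $M$ of pairs $(\alpha,p')$ with $p\overset{\alpha}{\dashrightarrow}p'$ that contains at most one pair per input and, for each $p\xrightarrow{a}P'$, a pair $(a,p')$ with $p'\in P'$. Choosing one target of each must-transition gives a resolution. Fix one resolution $M_p$ for each $p$.

The states of $C$ are the pairs $(p,M)$ with $M$ a resolution of $p$, and $\pi(p,M)=p$. State $(p,M)$ has an $\alpha$-transition to $(p',M_{p'})$ for each $(\alpha,p')\in M$. In addition, arrange each fibre in a cycle and label each edge of the cycle with both $x$ and $\tau$.

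Conds. (C1), (C2) and "only if" in (C4) are immediate. For (C3), an output- or $\tau$-pair can be added to any resolution, and an input-pair can be chosen as the target of the unique must-transition it underlies. For "if" in (C4), suppose that no $a$-must-target set of $p$ is contained in $Z$. Choosing a target outside $Z$ from each of them, and no further $a$-pairs, gives a state without an $a$-transition into $\pi^{-1}(Z)$. ∎

**Lemma 3.6 (Refinement).** *If $\pi:C\to P$ is a covering, then $c\sqsubseteq q^X$ if and only if $\pi c\sqsubseteq q$.*

*Proof.* "$\Longleftarrow$": By (C1), (C2) and (C4), the graph of $\pi$ satisfies the conditions of Def. 3.1 between $C$ and $P^X$. So $c\sqsubseteq(\pi c)^X\sqsubseteq q^X$.

"$\Longrightarrow$": We check Def. 3.1 for $\mathcal R=\{(\pi c,q)\mid c\sqsubseteq q^X\}$. If $c\sqsubseteq q^X$, then the $x$-loop of $q^X$ must be matched by the unique $x$-transition of $c$. By (C1), $(p,q)\in\mathcal R$ therefore implies that *every* state in $\pi^{-1}(p)$ refines $q^X$.

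**(i)** Let $q\xrightarrow{a}Q'$, and put $Z=\{p'\mid(p',q')\in\mathcal R\text{ for some }q'\in Q'\}$. Every state in $\pi^{-1}(p)$ matches this transition, and thus has an $a$-transition into $\pi^{-1}(Z)$. By (C4), $p\xrightarrow{a}P'$ for some $P'\subseteq Z$.

**(ii)** Let $p\overset{\alpha}{\dashrightarrow}p'$ with $\alpha\in O\cup\{\tau\}$, and lift it to $c\overset{\alpha}{\dashrightarrow}c'$ by (C3). The matching sequence of $q^X$ contains no action from $X$. It is thus a sequence of $Q$, ending in some $q'$ with $(p',q')\in\mathcal R$. ∎

**Lemma 3.7 (Composition).** *Let $P_1,P_2$ be composable, and let $\pi_k:C_k\to P_k$ be coverings with disjoint sets $X_k$ of fresh inputs. Then $c_1\mid c_2$ is defined if and only if $\pi_1c_1\mid\pi_2c_2$ is, and $\pi=\pi_1\times\pi_2$ restricts to a covering $C_1\mid C_2\to P_1\mid P_2$.*

*Proof.* We first consider the products. Conds. (C1) and (C3) hold for $\pi$ componentwise. For (C4), a visible action $a$ belongs to one component only, say the first, and we apply (C4) for $\pi_1$ to $\{p_1'\mid(p_1',p_2)\in Z\}$.

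Next, let $c=(c_1,c_2)$ be such that $\pi c$ is not an error state. Suppose $c_1$ outputs a common action $a$; the other case is symmetric. By (C2), $\pi_1c_1$ has a corresponding may-transition, so $\pi_2c_2\xrightarrow{a}P_2'$ for some $P_2'$. By (C4), $c_2$ has an $a$-transition into $\pi_2^{-1}(P_2')$, and this is its only one. Hence $c$ is not an error state, and its synchronizations project to synchronizations of $\pi c$. Thus (C2) holds at $c$.

Let $E_C$ and $E_P$ be the sets $E$ of the two products. We show $E_C=\pi^{-1}(E_P)$, using in both directions induction on the distance to an error state.

- Let $c\in E_C$. If $\pi c$ is an error state, we are done. Otherwise $c$ is not one either, and it has an output- or $\tau$-transition to some $c'\in E_C$ of smaller distance. Then $\pi c'\in E_P$, and (C2) gives $\pi c\in E_P$.
- Let $p\in E_P$. As fibres are strongly connected by $\tau$, it suffices to find one state of $\pi^{-1}(p)$ in $E_C$. Suppose $p$ is an error state, say $p_1$ may output $a$ and $p_2$ has no $a$-must-transition. Then (C3) provides $c_1$ with an $a$-transition, and (C4) with $Z=P_2$ provides $c_2$ without one. If $p$ is not an error state, lift the first transition of a shortest path to an error state by (C3).

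Pruning thus removes whole fibres and leaves the others intact. It removes no output- or $\tau$-transition from a remaining state. A must-transition from a remaining state is kept exactly if its targets avoid $E_P$, resp. $E_C$. Hence (C1)–(C3) persist, and so does (C4), which now concerns only sets $Z$ disjoint from $E_P$. Finally, $C_1\mid C_2$ is again an implementation. ∎

*Proof of Thm. 3.3.* "$\Longleftarrow$": By [LV13, Thm. 4.14] and induction on $N$, the state $N[\vec c]$ is defined and refines $N[\vec p]^X$, which refines $q^X$.

"$\Longrightarrow$": Take coverings $\pi_k$ from Lemma 3.5 with distinct fresh inputs $x_k$, and states $c_k\in\pi_k^{-1}(p_k)$. By Lemma 3.6, $c_k$ implements $p_k^{\{x_k\}}$. So $N[\vec c]$ is defined and refines $q^X$. By Lemma 3.7 and induction on $N$, the state $N[\vec p]$ is defined and is the image of $N[\vec c]$ under a covering. Lemma 3.6 gives $N[\vec p]\sqsubseteq q$. ∎

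For fixed $N$, the composed MIA has polynomial size, and $\sqsubseteq$ is a greatest fixed point computable in polynomial time. The theorem also determines the meaning of the MIA theory.

**Corollary 3.8 (Full Abstraction for MIA).**

- **(a)** *$p\sqsubseteq q$ if and only if every open implementation of $p$ is one of $q$.*
- **(b)** *$\sqsubseteq$ is the coarsest precongruence for $\mid$ contained in thorough refinement.*
- **(c)** *If $p_1\mid p_2$ is defined, it is the least interface satisfied by all compositions of open implementations of $p_1$ and $p_2$ with disjoint private actions.*

*Proof.* Parts (a) and (c) are the cases $n=1$ and $n=2$. Part (b) follows from (a) as in Cor. 2.5, since $P^X$ is a parallel composition. ∎

Thorough refinement is indeed coarser than $\sqsubseteq$. Let $\mathit{Ask}$ be the MIA with inputs $\mathsf{inc},\mathsf{ask},\mathsf y_0,\mathsf y_1$, no outputs, and
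$$\mathit{idle}\xrightarrow{\mathsf{inc}}\{\mathit{idle}\},\qquad \mathit{idle}\xrightarrow{\mathsf{ask}}\{\mathit{ans}_0,\mathit{ans}_1\},\qquad \mathit{ans}_b\xrightarrow{\mathsf y_b}\{\mathit{idle}\}\quad(b=0,1).$$
Let $q\xrightarrow{\mathsf{inc}}\{q_0,q_1\}$, where $q_b$ requires $\mathsf{ask}$ and then $\mathsf y_b$. Give all states of this second MIA a $\tau$-transition to a state without must-transitions. After $\mathsf{inc}$, a closed implementation of $\mathit{idle}$ has a fixed reaction to $\mathsf{ask}$, so it implements $q$. An open one may change this reaction on a tick, and accordingly $\mathit{idle}\not\sqsubseteq q$.

### 3.3. Closed Assemblies on MIA

For MIA, two copies of this example suffice for undecidability, although they do not communicate. Let $\mathit{Ask}'$ be a copy of $\mathit{Ask}$ with primed states and actions.

**Theorem 3.9 (Undecidability for MIA).** *It is $\Pi^0_1$-complete whether, given $q$, the assembly $(\,\mid\,;\mathit{ans}_0,\mathit{ans}_0';q)$ is closed-correct. This also holds if implementations are required to be $\tau$-free.*

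*Proof.* Membership is as before. For hardness, take the game of a tile system, again with $V=\{1,\dots,|V|\}$. The MIA $Q$ has the eight inputs and no outputs. For each safe tuple $t=(v,b,w,b')$, it has a chain of must-transitions that starts in a state $[t]$ and spells
$$\mathsf{inc}^{v}\;\mathsf{ask}\;(\mathsf{inc}')^{w}\;\mathsf{ask}'\;\mathsf y_b\;\mathsf y'_{b'} .$$
All target sets are singletons except the last. The last consists of a state $\mathit{fail}$ and all $[\tilde t\,]$ such that $\tilde t=(\tilde v,\tilde b,\tilde w,\tilde b')$ is safe and $(v,\tilde v)$ and $(w,\tilde w)$ are edges of $G$. Further, $\mathit{fail}\xrightarrow{\mathsf y_0}\{\mathit{nil}\}$, and every state has a $\tau$-transition to $\mathit{nil}$, which has no other transitions. Let $q$ be the state just before $\mathsf y_0\,\mathsf y_0'$ on the chain of $(v_0,0,v_0,0)$.

Suppose there are corridors of all heights, and let $c,c'$ implement $\mathit{ans}_0,\mathit{ans}_0'$. Put $f(v_0)=0$, and let $c(v_0)\sqsubseteq\mathit{idle}$ be the $\mathsf y_0$-successor of $c$. Given $c(\xi)\sqsubseteq\mathit{idle}$ and a path $\xi v$, the word $\mathsf{inc}^v\,\mathsf{ask}$ leads from $c(\xi)$ to a state refining some $\mathit{ans}_b$. Put $f(\xi v)=b$, and let $c(\xi v)\sqsubseteq\mathit{idle}$ be the $\mathsf y_b$-successor of that state. Define $g$ from $c'$ in the same way.

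By Lemma 2.10(ii), $(f,g)$ has an infinite safe play. It gives an infinite input run of $c\mid c'$, where nothing is pruned, and an equally labelled run along must-transitions from $q$. Relate corresponding states of these runs, and relate every state of the composition to $\mathit{nil}$. Each state on the run of $Q$ has exactly one must-transition, which the other run matches. There are no outputs, and $\tau$-steps are matched by moving to $\mathit{nil}$. Hence $c\mid c'\sqsubseteq q$.

Now suppose there is no corridor of height $h$, and take $f$ from Lemma 2.10(i). Let $c$ be a $\tau$-free implementation of $\mathit{ans}_0$ that accepts only the required inputs. After the questions $\mathsf{inc}^{v_1}\mathsf{ask},\dots,\mathsf{inc}^{v_k}\mathsf{ask}$, it accepts just $\mathsf y_b$ with $b=f(v_0v_1\dots v_k)$, where $b=0$ if this is not a path. It can be chosen finite, since $f$ is 1 only finitely often. Let $c'$ be its primed copy.

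Assume $c\mid c'\sqsubseteq q$ and follow the must-transitions of $Q$. At the end of a chain, the first component does not accept $\mathsf y_0$. So the state reached refines some $[\tilde t\,]$ and not $\mathit{fail}$. Since the chain of $\tilde t$ must be matched in turn, the bits of $\tilde t$ are those given by $f$. We obtain an infinite safe play for $(f,f)$, a contradiction. Lemma 2.8 completes the proof. ∎

As the component interfaces are fixed here, Cor. 2.11(b) becomes stronger for MIA. In a formalism for which inclusion in the implementation set of a MIA is semi-decidable, a best closed composition of $\mathit{ans}_0$ and $\mathit{ans}_0'$ does not even exist.

## 4. Assemblies with Liveness Requirements

The interfaces considered so far express only safety properties. We now return to the networks of Def. 2.2 and allow arbitrary regular branching-time requirements.

**Definition 4.1 (Fair Interface).** A *fair interface* is a tuple $(S,A,\mathit{Tran},\mathcal F)$, where $\mathit{Tran}(s)$ is a set of subsets of $A\times S$ and $\mathcal F$ is a set of subsets of $S$. An infinite sequence of states is *fair* if the set of states occurring infinitely often is in $\mathcal F$.

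Let $c$ be a state of an implementation over $A\cup X$, with $X$ fresh. We write $c\models s^X$ if Verifier wins the following game from $(c,s)$. She picks $M\in\mathit{Tran}(s)$, and Refuter does one of three things:

- he picks $c\xrightarrow{a}c'$ with $a\in A$, she picks some $(a,s')\in M$, and play continues at $(c',s')$;
- he picks $(a,s')\in M$, she picks some $c\xrightarrow{a}c'$, and play continues at $(c',s')$;
- he picks $c\xrightarrow{x}c'$ with $x\in X$, and play continues at $(c',s)$.

A player who cannot move loses. Verifier wins an infinite play if it has only finitely many $A$-moves or its sequence of interface states is fair.

For $X=\emptyset$, these are Janin and Walukiewicz's automata with a Muller condition. They express exactly the properties of the modal $\mu$-calculus [JW95]. An MTS is the special case in which all sequences are fair and $\mathit{Tran}(s)$ consists of all sets lying between the must- and the may-transitions of $s$. Correctness is defined as in Def. 2.3 with $\models$ for $\le$, so closed correctness is undecidable by Thm. 2.6.

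We assume that each state $s$ of a component interface has a closed implementation $d_s$. States without one can be computed [JW95] and deleted together with all sets $M$ mentioning them. This does not change $\models$, because removing the $X$-transitions of an open implementation leaves a closed one.

**Definition 4.2 (Assembly Game).** The *assembly game* of $(N;\vec s;u)$ starts in position $(\vec s,u)$. A round from $(\vec t,v)$ has three steps.

1. Refuter picks $M_k\in\mathit{Tran}(t_k)$ for each $k$. A *joint $a$-move* is a rule $(a_1,\dots,a_n;a)$ together with some $(a_k,t_k')\in M_k$ for each participant $k$. It leads to $\vec t\,'$, where $t'_k=t_k$ for the other components.
2. Verifier picks $M\in\mathit{Tran}(v)$.
3. Refuter picks a joint $a$-move and Verifier picks some $(a,v')\in M$, or Refuter picks $(a,v')\in M$ and Verifier picks a joint $a$-move. The next position is $(\vec t\,',v')$.

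A player who cannot move loses. Verifier wins an infinite play if the sequence of specification states is fair, or if some component that participates infinitely often has an unfair sequence.

This is a Muller game on a finite graph. Its winner is therefore computable and has a finite-memory winning strategy [BL69].

**Theorem 4.3 (Completeness for Fair Interfaces).** *An assembly of fair interfaces is open-correct if and only if Verifier wins its assembly game. In particular, open correctness is decidable.*

*Proof.* "$\Longleftarrow$": Let $\sigma$ be Verifier's winning strategy, and let $\sigma_k$ witness $c_k\models s_k^{X_k}$. To win the game for $N[\vec c]\models u^X$, she maintains a play of each of these $n+1$ games. In each round the $\sigma_k$ propose sets $M_k$, and she picks the answer $M$ of $\sigma$ to them. She then reacts to Refuter as follows.

- If he takes an $X_k$-transition, she passes it to $\sigma_k$ and withdraws the unfinished round of the assembly game.
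- If he takes an $A$-transition, she passes its parts to the $\sigma_k$ of the participants. Their answers form a joint move, to which $\sigma$ supplies an element of $M$.
- If he picks an element of $M$, then $\sigma$ supplies a joint move. The $\sigma_k$ of its participants supply transitions, which combine to the required transition.

Components that do not move keep their proposals. Verifier is never stuck. If there are infinitely many $A$-moves, the play of the assembly game is infinite and follows $\sigma$. Each component that participates infinitely often has a fair sequence, by $\sigma_k$. Hence the sequence of specification states is fair.

"$\Longrightarrow$": Suppose Verifier does not win, and let $\rho$ be a finite-memory winning strategy for Refuter. A *node* is a pair of a position and a memory state that can occur under $\rho$ at the start of a round. Let $g_0$ be the initial node, and let $M_k(g)$ be the set that $\rho$ picks at $g$. A *$\rho$-round* is a completed round that follows $\rho$; it leads from a node to a node. Refuter wins every infinite sequence of $\rho$-rounds from $g_0$.

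The implementation $C_k$ over $A_k\cup\{x_k\}$ consists of the nodes, the implementations containing the $d_s$ for $s\in S_k$, and a state $\langle g,a,s'\rangle$ for each node $g$ and each $(a,s')\in M_k(g)$. Its additional transitions are:

- $g\xrightarrow{a}\langle g,a,s'\rangle$;
- copies, starting from $\langle g,a,s'\rangle$, of all transitions leaving $d_{s'}$;
- $\langle g,a,s'\rangle\xrightarrow{x_k}g'$ if $k$ participates with $(a,s')$ in some $\rho$-round from $g$ to $g'$;
- $g\xrightarrow{x_k}g'$ if $k$ does not participate in some $\rho$-round from $g$ to $g'$.

We first show $g_0\models s_k^{\{x_k\}}$ in $C_k$. At a node $g$, Verifier picks $M_k(g)$ and matches $(a,s')$ with $g\xrightarrow{a}\langle g,a,s'\rangle$ in both directions. At $\langle g,a,s'\rangle$, she plays as for $d_{s'}\models s'$. Whenever the play is at a node, the interface state is the $k$-th entry of that node's position, so she is never stuck. She wins all plays that take a copied transition, since fairness ignores finite prefixes. Any other play with infinitely many $A_k$-moves traces an infinite sequence of $\rho$-rounds in which $k$ participates infinitely often. Refuter wins that sequence, so the states of $k$ form a fair sequence.

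It remains to show $N[g_0,\dots,g_0]\not\models u^X$ for $X=\{x_1,\dots,x_n\}$. Refuter keeps the invariant that each of his phases starts at $N[g,\dots,g]$, for some node $g$, with the specification in the state recorded in $g$. The $A$-transitions of $N[g,\dots,g]$ are exactly those given by the joint moves for the sets $M_k(g)$.

He treats Verifier's choice of $M$ as Step 2 of the assembly game and continues according to $\rho$. Unless Verifier is stuck, her answer completes a $\rho$-round from $g$ to some $g'$. He then takes the actions $x_1,\dots,x_n$ so that every component moves to $g'$. These moves leave the specification state unchanged and restore the invariant. An infinite play thus has infinitely many $A$-moves and, up to repetitions, the specification states of a play won by $\rho$. This sequence is not fair, so Refuter wins. ∎

## 5. Conclusions and Future Work

We have determined when modal interfaces admit a complete method for verifying assemblies. For closed components there is none, already for two components and ordinary MTS. For open components, modal refinement and the usual composition operators of MTS and MIA are complete as they stand. When their test fails, there are finite implementations, each with one private action, whose assembly violates the specification. With liveness requirements, a finite game takes over the role of this test.

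Open correctness is a stronger requirement than closed correctness. It treats a nondeterministic choice in an interface as a commitment that must survive the component's private activity. Thus, interfaces with the same closed implementations may have different open ones. By Thms. 2.6 and 3.9, some such change of semantics is unavoidable for any decidable and complete theory.

Three questions remain. The first is whether Thm. 3.3 extends to the later version of MIA with internal must-transitions and multicast communication [BFLV16]. The second is how to combine the fair interfaces of Sec. 4 with optimistic composition. Finally, our reduction for MTS uses nondeterministic component interfaces, and we do not know whether closed correctness of a synchronous product is decidable when only the system specification is a nondeterministic MTS.
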